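# Commuting idempotents and the Eberlein property beyond non-archimedean groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Yaacov, Ibarlucía and Tsankov proved that a non-archimedean Roelcke precompact Polish group is Eberlein if and only if the idempotents of its WAP compactification commute, if and only if the underlying structure is one-based. We extend this theorem to all Roelcke precompact Polish subgroups of the unitary group. In this generality the non-archimedean hypothesis becomes part of the conclusion: the idempotents commute if and only if the group is Eberlein and is non-archimedean modulo a compact normal subgroup. For every Roelcke precompact Polish group, we also describe the unitary representations whose weak closure consists of partial isometries. The main new tool is a theorem on union-closed families of measurable sets.

## 1. Introduction

Throughout, $G$ is a Polish group that is *Roelcke precompact*: for every identity neighbourhood $U$ there is a finite set $F$ with $G=UFU$. These groups are exactly the automorphism groups of separably categorical metric structures [BT]. All representations are continuous.

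A *compactification* of $G$ will mean a compact Hausdorff monoid $S$ with separately continuous multiplication, together with a continuous homomorphism $G\to S$ with dense image. We write $E(S)$ for its set of idempotents. The largest compactification is the WAP compactification $W(G)$.

For a unitary representation $\pi$, let $S_\pi$ be the weak operator closure of $\pi(G)$. The largest compactification of this form is the Hilbert compactification $H(G)$, and $G$ is *Eberlein* if $W(G)=H(G)$. A group is *unitarily representable* if it embeds topologically in the unitary group of a Hilbert space. We call a unitary representation *elementary* if it is induced from a finite-dimensional unitary representation of an open subgroup.

### Known results

**Theorem** (Ben Yaacov, Ibarlucía and Tsankov [BIT]). *Let $M$ be a classical $\aleph_0$-categorical structure, so that $G=\operatorname{Aut}(M)$ is non-archimedean. The following are equivalent: the idempotents of $W(G)$ commute; $M$ is one-based for stable independence; $G$ is Eberlein.*

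They also show that a compactification with involution of such a group has the form $S_\pi$ exactly when its idempotents commute. Their proofs rest on Tsankov's theorem [Ts] that every unitary representation of a non-archimedean $G$ is a direct sum of irreducible elementary representations. They point out that these tools are unavailable for metric structures, and that their theorem, as stated, fails for $U(\ell^2)$.

Outside the non-archimedean class, $U(\ell^2)$ and $\operatorname{Aut}(\mu)$ are known to be Eberlein [U, Gl]. Ibarlucía [I] showed that Hilbert-representability of the Roelcke compactification passes to randomizations. Chevalier and Hrushovski [CH] extended Tsankov's decomposition under a finiteness hypothesis called scatteredness. To my knowledge, the theorem above remains the best result relating commuting idempotents to the Eberlein property.

### New results

**Theorem A.** *Let $M$ be a separably categorical metric structure such that $G=\operatorname{Aut}(M)$ is unitarily representable. The following are equivalent.*

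1. *The idempotents of $W(G)$ commute.*
2. *$M$ is one-based for stable independence.*
3. *$G$ is Eberlein and has a compact normal subgroup $N$ with $G/N$ non-archimedean.*
4. *$G$ has a compact normal subgroup $N$ with $G/N$ non-archimedean and Eberlein.*

Non-archimedean Polish groups are unitarily representable, so this contains the theorem of [BIT]. The equivalence of (1) and (2) holds for every $M$. The remaining results apply to **all** Roelcke precompact Polish groups.

**Theorem B.** *For a unitary representation $\pi$ of $G$, the following are equivalent.*

- (i) *The orthogonal projections in $S_\pi$ commute.*
- (ii) *Every element of $S_\pi$ is a partial isometry.*
- (iii) *$\pi$ is a direct sum of irreducible elementary representations.*

**Theorem C.** *For a compactification $S$ of $G$, the following are equivalent.*

- (a) *The idempotents commute, and for each idempotent $e\ne1$ some unitary representation $\pi$ extends to $S$ with $\pi(e)\neq1$.*
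- (b) *The idempotents commute and $E(S)$ is totally disconnected.*
- (c) *$S\cong S_\pi$ for a direct sum $\pi$ of elementary representations.*

**Corollary D.** *Suppose the idempotents of $W(G)$ commute. Then every unitary representation of $G$ is a direct sum of irreducible elementary representations. Moreover, the following are equivalent: $G$ is Eberlein; the image of $G$ in $W(G)$ is unitarily representable; $E(W(G))$ is totally disconnected.*

Thus, when the idempotents commute, the obvious necessary condition for being Eberlein is also sufficient. I do not know whether that condition is then automatic.

Neither clause of Theorem A(3) can be dropped. The group $U(\ell^2)$ satisfies only the first, and the group of Hrushovski's pseudoplane satisfies only the second [BIT]. Condition (4) holds for $K^{\mathbb N}\rtimes Q$ whenever $K$ is compact metrizable and $Q\le S_\infty$ is oligomorphic and Eberlein. Theorem B fails without Roelcke precompactness, as the regular representation of $\mathbb R$ shows.

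The difficulty is that there are no open subgroups to start from. A compact semilattice can be connected, and need not even have small subsemilattices [L1]. Section 3 derives a rigidity property of $E(S)$ from Roelcke precompactness. Section 4 shows that, in a Hilbert space, this property keeps arbitrarily long products of idempotents near $1$ close to $1$. Section 5 then produces the open subgroups.

## 2. Preliminaries

We use the same symbol for $g\in G$ and its image in a compactification $S$. A representation $\pi$ *extends to $S$* if it factors through a continuous map $S\to S_\pi$. That map is a homomorphism, and we also denote it by $\pi$. It exists as soon as the matrix coefficients of a total set of vectors extend continuously to $S$.

We use the following known facts.

**(P1)** [BT, §§2–3] Let $L$ be the completion of $G$ for a compatible left-invariant metric. It is a topological monoid. Each space $L^n/\!/G$ of orbit closures is compact. So every sequence in $L^n$ has a subsequence that converges after each term is translated diagonally by an element of $G$.

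The map $(g,h)\mapsto g^{-1}h$ extends to a continuous $G$-invariant map
$$L^2\to S,\qquad (x,y)\mapsto[x,y].$$
It induces a continuous surjection $L^2/\!/G\to S$, so $S$ is metrizable. On $W(G)$, the map $[x,y]\mapsto[y,x]$ is a well-defined involution reversing products.

By separate continuity, $[x,x]=1$ and $[x,y]=[x,1][1,y]$. Hence
$$e_x:=[1,x][x,1]$$
is an idempotent. Also, any $s,t\in S$ can be written as $s=[x,y]$ and $t=[x,z]$ with the same $x$, because the corresponding map $L^3/\!/G\to S^2$ has compact dense image.

**(P2)** Multiplication in $S$ is jointly continuous at all points $(s,1)$ and $(1,s)$ [L2]. A locally compact Hausdorff group with separately continuous multiplication is a topological group [E].

**(P3)** [H, Ch. 5] A semigroup is *regular* if $s\in sSs$ for all $s$. It is *inverse* if, in addition, its idempotents commute. Then each $s$ has a unique $s^*$ with $ss^*s=s$ and $s^*ss^*=s^*$.

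Write $s\le t$ if $s=et$ for an idempotent $e$. This is equivalent to $s=ss^*t$, and also to $s=ts^*s$. It is a partial order compatible with products and with $*$, and $set\le st$ for every idempotent $e$. Homomorphic images of inverse semigroups are inverse.

**(P4)** If $W(G)$ is regular, then it is inverse. This holds for all topological groups and follows from a theorem of Lawson; see [BIT, §2.2].

**(P5)** Talagrand's two-point inequality [Ta, Theorem 3.1.1]. Let $A$ have positive probability in a product $\Omega_1\times\dots\times\Omega_n$ of finite probability spaces. Put
$$D(\omega)=\min_{\eta,\zeta\in A}\#\{i:\omega_i\notin\{\eta_i,\zeta_i\}\}.$$
Then $\mathbb E\,2^D\le\mathbb P(A)^{-2}$.

## 3. Rigidity of idempotents

The computation in the first lemma is taken from [BIT].

**Lemma 1.** *If the $e_x$ commute, then $S$ is regular. If all idempotents commute, then $S$ is inverse, $[x,y]^*=[y,x]$, the map $*$ is continuous, and*
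$$[x,y][y,z]\le[x,z].\tag{3.1}$$

*Proof.* If the $e_x$ commute, then
$$[x,y][y,x][x,y]=[x,1]e_ye_x[1,y]=[x,1]e_xe_y[1,y]=[x,y].$$
This gives regularity and, when all idempotents commute, the formula for $*$. The map $*$ is continuous because it lifts to the flip of the compact space $L^2/\!/G$. Finally, $[x,y][y,z]=[x,1]e_y[1,z]\le[x,z]$. ∎

**Lemma 2.** *Suppose the idempotents of $S$ commute. Then $E=E(S)$ is closed. For every neighbourhood $U$ of $1$ in $E$ there is a finite $F\subseteq E$ such that each $e\in E$ satisfies $eu=fu$ for some $f\in F$ and $u\in U$.*

*Proof.* Let $f_n\in E$ converge to $s\in S$. Write $f_n=[x_n,y_n]$ and $s=[x_n,z_n]$. After translating and passing to a subsequence, we may assume that $(x_n,y_n,z_n)\to(x,y,z)$. Then $[x,y]=[x,z]=s$. Put
$$p_n=[x_n,x][x,x_n]\in E,\qquad c_n=[y_n,y][z,z_n].$$
By (P2), both sequences tend to $1$. By (3.1),
$$s\ge[x_n,x]\,[x,z]\,[z,z_n],\qquad [x,z]=[x,y]\ge[x,x_n]\,f_n\,[y_n,y].$$
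Combining these inequalities, and then exchanging the roles of $y$ and $z$, gives
$$p_nf_nc_n\le s,\qquad p_n\,s\,c_n^*\le f_n.\tag{3.2}$$

Let $a_n=p_nf_nc_n$. By (P2), both $a_n$ and $a_na_n^*=p_nf_nc_nc_n^*$ tend to $s$. Since $a_n=a_na_n^*s$, we get $s=s^2$. Thus $E$ is closed.

Now apply the order-preserving map $a\mapsto aa^*$ to (3.2). We obtain
$$p_nf_nc_nc_n^*\le s,\qquad p_n\,s\,c_n^*c_n\le f_n.$$
The idempotents $u_n=p_n(c_nc_n^*)(c_n^*c_n)$ therefore satisfy $f_nu_n=su_n$, and $u_n\to1$.

This argument applies to a subsequence of every convergent sequence in $E$. Hence, for each $f\in E$, the set $\{e\in E: eu=fu\text{ for some }u\in U\}$ is a neighbourhood of $f$. Finitely many of these sets cover $E$. ∎

## 4. Union-closed families

**Proposition 3.** *Let $(X,\mu)$ be a probability space, and let $\mathcal O$ be a family of measurable sets containing $\emptyset$ and closed under finite unions. Let $\varepsilon>0$. Suppose $\mathcal F\subseteq\mathcal O$ has $K<\infty$ members and*

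> $(*)$ *for every $O\in\mathcal O$ there are $F\in\mathcal F$ and $V\in\mathcal O$ with $\mu(V)\le\varepsilon$ and $O\cup V=F\cup V$.*

*Put $\delta=\varepsilon/(2\log_2(2K))$. If $O_1,\dots,O_n\in\mathcal O$ each have measure at most $\delta$, then*
$$\mu(O_1\cup\dots\cup O_n)\le152\,\varepsilon .$$

The point is that the bound does not depend on $n$.

*Proof.* Let $Y=\bigcup_iO_i$, and partition $Y$ into measurable sets $Y_i\subseteq O_i$. For measurable $Z\subseteq Y$, put
$$\lambda(Z)=\inf\{\mu(O):Z\subseteq O\in\mathcal O\}.$$
Then $\lambda$ is monotone and subadditive, $\lambda(\emptyset)=0$, $\mu\le\lambda\le1$, and $\lambda(Y_i)\le\delta$.

**Step 1: random subsets.** Let $\xi_1,\dots,\xi_n$ be independent exponential random variables of mean $1$. For a simple function $p:Y\to[0,\infty)$, define
$$Z_p=\bigcup_i\{x\in Y_i:\xi_i<p(x)\},\qquad\Lambda(p)=\mathbb E\,\lambda(Z_p).$$
The random set $Z_p$ takes finitely many values. The functional $\Lambda$ is monotone, and
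$$\Lambda(p\vee q)\le\Lambda(p)+\Lambda(q),\qquad \Lambda(2p)\le2\Lambda(p),\qquad \Lambda(p)\ge\int_Y\big(1-\exp(-p)\big)\,d\mu.\tag{4.1}$$
The first inequality holds because $Z_{p\vee q}=Z_p\cup Z_q$. The second holds because $Z_{2p}$ has the law of the union of two independent copies of $Z_p$. The third follows from $\mu\le\lambda$. For a constant function $t$ we also have $\Lambda(t)\le\mathbb P(Z_t\ne\emptyset)\le nt$.

**Step 2: deleting one set makes $\Lambda$ small.** We claim that for every $p$ there is $F\in\mathcal F$ with
$$\mu(F)\le2\Lambda(p)+2\varepsilon,\qquad\Lambda(p1_{Y\setminus F})\le3\varepsilon.\tag{4.2}$$

By Markov's inequality, $\lambda(Z_p)\le2\Lambda(p)$ with probability at least $1/2$. For each such value of $Z_p$, choose $O\in\mathcal O$ containing it with $\mu(O)\le2\Lambda(p)+\varepsilon$, and choose $F,V$ by $(*)$. Then $\mu(F)\le2\Lambda(p)+2\varepsilon$ and $Z_p\setminus F\subseteq V$.

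Some $F$ is chosen with probability at least $1/(2K)$. Fix it, and put $Z=Z_p\setminus F=Z_{p1_{Y\setminus F}}$. Then
$$\mathbb P(\lambda(Z)\le\varepsilon)\ge1/(2K).$$
Apply (P5) to the independent coordinates $Z\cap Y_i$ and the event $A=\{\lambda(Z)\le\varepsilon\}$. Every value of $Z$ is covered by two sets from $A$ and $D$ of the sets $Y_i$. Hence $\lambda(Z)\le2\varepsilon+\delta D$. By (P5) and Jensen's inequality, $\mathbb ED\le2\log_2(2K)$. This proves (4.2).

**Step 3: a stationary recursion.** Choose an integer $T\ge1$ with $n2^{-T}\le\varepsilon$. Let $\mathcal P$ be the set of functions
$$p:Y\to\{1,2^{-1},\dots,2^{-T}\}$$
that satisfy $\Lambda(p)\le4\varepsilon$ and are measurable for the finite algebra generated by the sets $F\cap Y$, $F\in\mathcal F$. This set is finite and contains the constant $2^{-T}$.

For $p,q\in\mathcal P$, let $r=\min\{1,2(p\vee q)\}$. By (4.1), $\Lambda(r)\le16\varepsilon$. Apply Step 2 to $r$ to obtain $F_{p,q}\in\mathcal F$ with $\mu(F_{p,q})\le34\varepsilon$, and define
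$$p\star q=(r1_{Y\setminus F_{p,q}})\vee2^{-T}.$$
Then $\Lambda(p\star q)\le3\varepsilon+\varepsilon$, so $p\star q\in\mathcal P$.

Send each probability measure $m$ on $\mathcal P$ to the image of $m\times m$ under $\star$. This is a continuous self-map of a finite-dimensional simplex, so it has a fixed point by Brouwer's theorem. Let $p,q$ now be independent random elements of $\mathcal P$ with this law. Then $p\star q$ has the same law.

**Step 4: a pointwise estimate.** Fix $x\in Y$, and put
$$b(x)=\mathbb P(x\in F_{p,q}),\qquad a_j=\mathbb P\big(p(x)<2^{-j}\big)\quad(0\le j\le T).$$
If $x\notin F_{p,q}$ and $(p\star q)(x)<2^{-j}$, then both $p(x)$ and $q(x)$ are less than $2^{-j-1}$. Therefore
$$a_T=0,\qquad a_j\le b(x)+a_{j+1}^2\quad(0\le j<T).$$
If $b(x)\le1/4$, downward induction gives $a_0\le1/2$, that is, $\mathbb P(p(x)=1)\ge1/2$. Since $(1-\exp(-1))/2>1/4$, every $x\in Y$ satisfies
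$$b(x)+\mathbb E\big(1-\exp(-p(x))\big)\ge\tfrac14.$$
Integrating over $Y$ and using (4.1), we conclude that
$$\tfrac14\mu(Y)\le\mathbb E\,\mu(F_{p,q})+\mathbb E\,\Lambda(p)\le38\varepsilon.\qquad∎$$

## 5. Finite idempotents and representations

In Lemmas 4 and 5, $S$ is a compactification with commuting idempotents, and $E=E(S)$. Call $k\in E$ *finite* if the set $kE=\{e\in E:e\le k\}$ is finite.

**Lemma 4.** *There is a convergent sequence of finite idempotents $k_n\to k_\infty\in E$ such that $\pi(k_\infty)=1$ for every unitary representation $\pi$ that extends to $S$. If $E$ is totally disconnected, then $k_\infty=1$.*

*Proof.* Let $(U_n)$ be a decreasing neighbourhood base at $1$ in $E$. Let $E_n$ be the closure of the set of finite products of elements of $U_n$. It is a compact subsemigroup of $E$. The compact sets $eE_n$, for $e\in E_n$, have the finite intersection property, so $E_n$ has a least element $k_n$.

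Take $F$ from Lemma 2 for $U_n$. If $eu=fu$ with $u\in U_n$, then $ek_n=fk_n$. Thus $k_nE=k_nF$, and $k_n$ is finite. Pass to a subsequence so that $k_n$ converges, and call the limit $k_\infty$.

Suppose $\pi$ extends to $S$, and let $v$ be a unit vector. The operators $\pi(e)$ are commuting idempotent contractions, hence commuting orthogonal projections. Let $X$ be the spectrum of the C\*-algebra they generate, and let $\mu$ be the spectral measure of $v$. Let $O_e\subseteq X$ be the clopen set with indicator $1-\pi(e)$. Then $O_1=\emptyset$ and $O_{ef}=O_e\cup O_f$. The function
$$\nu(e)=\mu(O_e)=1-\langle\pi(e)v,v\rangle$$
is continuous on $E$ and vanishes at $1$.

Given $\varepsilon>0$, apply Lemma 2 to $U=\{\nu\le\varepsilon\}$. This yields $(*)$ for the family $\{O_e:e\in E\}$. Take $\delta$ from Proposition 3. For large $n$ we have $\nu\le\delta$ on $U_n$, and hence $\nu\le152\varepsilon$ on $E_n$. It follows that $\nu(k_\infty)=0$, so $\pi(k_\infty)v=v$.

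Finally, let $U$ be a clopen neighbourhood of $1$ in $E$. By (P2) and compactness, $U_nU\subseteq U$ for large $n$. Then $E_n\subseteq U$, so $k_\infty\in U$. If $E$ is totally disconnected, this forces $k_\infty=1$. ∎

For a finite idempotent $k$, consider the groups
$$\Gamma_k=\{s\in S:s^*s=ss^*=k\},\qquad G_k=\{g\in G:gk=kg\}.$$

**Lemma 5.** *Let $k$ be a finite idempotent.*

1. *Every $s\in kSk\setminus\Gamma_k$ satisfies $s=se$ for some idempotent $e<k$.*
2. *$G_k=\{g:kgk\in\Gamma_k\}$, and this subgroup is open. The homomorphism $G_k\to\Gamma_k$, $g\mapsto kg$, has dense image.*
3. *$\Gamma_k$ is a compact topological group and is clopen in $kSk$.*

*Proof.* Let $s\in kSk$, so that $s^*s\le k$ and $ss^*\le k$. If $s^*s=k$, then $e\mapsto ses^*$ maps the finite set $kE$ injectively into $ss^*E\subseteq kE$. Hence $ss^*=k$ as well. This proves (1), with $e=s^*s$.

It follows that $\Gamma_k=kSk\setminus\bigcup_{e<k}Se$. The union is finite, so $\Gamma_k$ is open in the compact space $kSk$. By (P2), it is a locally compact topological group.

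If $g\in G_k$, then $kgk=kg\in\Gamma_k$. Conversely, $kgk\in\Gamma_k$ gives $k\le g^{-1}kg$ and $k\le gkg^{-1}$, so $g\in G_k$. Since $\Gamma_k$ is open in $kSk$ and $kGk$ is dense in $kSk$, we obtain (2).

Let $C$ be a compact neighbourhood of $k$ in $\Gamma_k$, and let $U=\{g\in G_k:kg\in C\}$. Write $G=UFU$ with $F$ finite. Then $G_k=U(F\cap G_k)U$. The compact set $C\,k(F\cap G_k)\,C$ is therefore dense in $\Gamma_k$, and so equals it. This proves (3). ∎

**Lemma 6.** *If $\pi$ is a direct sum of elementary representations, then $S_\pi$ consists of partial isometries. Its idempotents commute and form a totally disconnected set.*

*Proof.* The Hilbert space is an orthogonal sum $\bigoplus_{i\in I}\mathcal H_i$ of nonzero finite-dimensional subspaces permuted by $G$. In the block matrix of $\pi(g)$, every block is zero or unitary, and each row and column has at most one nonzero block.

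These conditions are weakly closed, so they hold throughout $S_\pi$. Such a matrix is a partial isometry. If it is idempotent, it is an orthogonal projection, and positivity forces it to be diagonal. So every idempotent is the projection onto some $\bigoplus_{i\in J}\mathcal H_i$. These projections commute and form a copy of $2^I$. ∎

The choice of a minimal idempotent in the next proof follows the pattern of Olshanski's semigroup method and of [Ts].

**Proof of Theorem B.** Lemma 6 gives (iii)⇒(ii).

Assume (ii), and let $e,f\in S_\pi$ be projections. Then $fef=(ef)^*(ef)$ is a projection. Comparing norms shows that its fixed vectors are exactly the vectors fixed by both $e$ and $f$. Hence $ef=ef(fef)=fef$ is self-adjoint, which proves (i).

Assume (i). Lemma 4, applied to $S=S_\pi$, gives finite idempotents $k_n\to1$. By Zorn's lemma, it suffices to find an irreducible elementary subrepresentation in each nonzero closed invariant subspace $\mathcal K$. Note that $\mathcal K$ is $S$-invariant.

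Choose $n$ with $k_n\mathcal K\ne0$, and choose a minimal idempotent $k\le k_n$ with $k\mathcal K\neq0$. The compact group $\Gamma_k$ acts continuously and unitarily on $k\mathcal K$. Let $\mathcal K_0\subseteq k\mathcal K$ be a finite-dimensional irreducible subspace. By Lemma 5(2), it is also invariant and irreducible under $G_k$.

If $g\notin G_k$, then $kgk$ vanishes on $\mathcal K$, by Lemma 5 and the minimality of $k$. Thus $g\mathcal K_0\subseteq\ker k$, so $g\mathcal K_0\perp\mathcal K_0$. Hence
$$\mathcal K_1=\bigoplus_{gG_k\in G/G_k}g\mathcal K_0$$
is the representation induced from $\mathcal K_0$.

Any operator on $\mathcal K_1$ commuting with $G$ commutes with $k$, and so preserves $k\mathcal K_1=\mathcal K_0$. It is scalar on $\mathcal K_0$, and therefore on $\mathcal K_1$. So $\mathcal K_1$ is irreducible. ∎

**Proof of Theorem C.** By Lemma 6, (c) implies (a) and (b). Assume (a) or (b). Lemma 4 gives finite idempotents $k_n\to1$.

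Let $k$ be any finite idempotent, and let $\sigma$ be an irreducible unitary representation of $\Gamma_k$ on $\mathcal H_\sigma$. For $s\in S$, put
$$\tilde\sigma(s)=\begin{cases}\sigma(ksk)&\text{if }ksk\in\Gamma_k,\\0&\text{otherwise.}\end{cases}$$
By Lemma 5, $\tilde\sigma$ is continuous, restricts to a finite-dimensional representation of $G_k$, and vanishes on $G\setminus G_k$.

Let $\pi_{k,\sigma}$ be the induced representation of $G$. For $a,b\in G$ and $v,w\in\mathcal H_\sigma$,
$$\langle\pi_{k,\sigma}(g)\pi_{k,\sigma}(a)v,\ \pi_{k,\sigma}(b)w\rangle=\langle\tilde\sigma(b^{-1}ga)v,w\rangle.$$
Thus $\pi_{k,\sigma}$ extends to $S$, and its compression to $\mathcal H_\sigma$ is $\tilde\sigma$. Let $\pi=\bigoplus_{k,\sigma}\pi_{k,\sigma}$. It remains to show that $\pi$ is injective on $S$.

Suppose $\pi(s)=\pi(t)$, and let $k\le s^*s$ be finite. Then $\tilde\sigma(s^*t)=\tilde\sigma(s^*s)=1$ for every irreducible representation $\sigma$ of $\Gamma_k$. By the Peter–Weyl theorem, $ks^*tk=k$. Hence $sk=(sks^*)tk\le t$, and so
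$$sk=t(sk)^*(sk)=tk.$$
Take $k=s^*sk_n$ and let $n\to\infty$. This gives $s=ts^*s$, so $s\le t$. By symmetry, $s=t$. ∎

**Proof of Corollary D.** By Lemma 1, $W(G)$ is inverse. So is each of its quotients $S_\pi$, and Theorem B gives the first assertion.

If $G$ is Eberlein, its image in $W(G)$ is a group of unitaries with the usual topology. Conversely, suppose a representation $\pi$ embeds that image topologically. If $\pi(e)=1$ and $g_n\to e$ in $W(G)$, then $\pi(g_n)\to1$, so $g_n\to1$ in $W(G)$ and $e=1$. Thus condition (a) holds for $W(G)$. The equivalences now follow from Theorem C. ∎

## 6. The structure of the group

The first lemma uses finiteness of double cosets, as in [Ts]. A related argument with iterated projections appears in [CH].

**Lemma 7.** *Suppose $N\trianglelefteq G$ is compact and $G/N$ is non-archimedean. Then every unitary representation $\pi$ of $G$ satisfies the conditions of Theorem B.*

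*Proof.* Let $\mathcal K$ be the Hilbert space of Hilbert–Schmidt operators commuting with $\pi(N)$. The group $G/N$ acts unitarily on $\mathcal K$ by conjugation. Vectors fixed by an open subgroup are dense in $\mathcal K$: take the element of least norm in the closed convex hull of an orbit of a small open subgroup.

For a Hilbert–Schmidt operator $A$, the map $s\mapsto sAs^*$ is continuous from $S_\pi$ to the weak topology of the Hilbert–Schmidt operators. It suffices to check this on rank-one operators, where it is immediate. In particular, $s\mathcal Ks^*\subseteq\mathcal K$.

Fix $s\in S_\pi$ and put $t=s^*s\in S_\pi$. Then $\tau(A)=tAt$ defines a positive contraction of $\mathcal K$.

Let $A\in\mathcal K$ be fixed by an open subgroup. That subgroup has finitely many double cosets, so $\langle\pi(g)A\pi(g)^*,A\rangle$ takes finitely many values. By continuity, each $\langle\tau^mA,A\rangle$ is one of these values. This non-increasing sequence is therefore eventually constant. So the spectral measure of $\tau$ at $A$ is carried by $\{0,1\}$, and $\tau^2A=\tau A$. By density, $\tau^2=\tau$.

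By the Peter–Weyl theorem for $N$, the space $\mathcal K$ contains a net of finite-rank projections increasing to $1$. Applying $\tau^2=\tau$ to them gives $t^4=t^2$. Since $t$ is positive, it is a projection, and $s$ is a partial isometry. ∎

**Lemma 8.** *If a direct sum of elementary representations embeds $G$ topologically, then $G$ has a compact normal subgroup with non-archimedean quotient.*

*Proof.* Use the decomposition $\bigoplus_i\mathcal H_i$ from Lemma 6. Let $B\supseteq G$ be the group of all unitaries permuting the $\mathcal H_i$. The subgroup $C=\prod_iU(\mathcal H_i)$ is compact and normal in $B$.

For finite $J$, let $B_J$ be the pointwise stabilizer of $\bigoplus_{j\in J}\mathcal H_j$. Every identity neighbourhood contains some $B_J$. The subgroup $B_JC$ consists of the elements preserving each $\mathcal H_j$ with $j\in J$, so it is open. Thus $B/C$ is non-archimedean.

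Being Polish, $G$ is closed in $B$. The map $B\to B/C$ is closed because $C$ is compact. Hence $G/(G\cap C)$ embeds topologically in $B/C$. ∎

**Proof that (1), (3) and (4) of Theorem A are equivalent.**

*(1)⇒(3).* Let $\pi$ embed $G$ topologically. Since $\pi$ factors through $W(G)$, the map $G\to W(G)$ is also an embedding. By Corollary D, $G$ is Eberlein and $\pi$ is a direct sum of elementary representations. Now apply Lemma 8.

*(3)⇒(1).* We have $W(G)=H(G)=S_\pi$ for some $\pi$. Apply Lemma 7.

*(3)⇒(4).* By (1), $W(G)$ is inverse, and hence so is its quotient $W(G/N)$. Apply (1)⇒(3) to the non-archimedean group $G/N$.

*(4)⇒(1).* By (3)⇒(1) for $G/N$, the semigroup $W(G/N)$ is inverse. Let $q:W(G)\to W(G/N)$ be the natural map. We claim that the fibre of $q$ through $s$ is $Ns$.

The fibre clearly contains $Ns$. If $t\notin Ns$, choose $f\in C(W(G))$ equal to $0$ on $Ns$ and to $1$ on $Nt$. The Haar average $\bar f(r)=\int_Nf(nr)\,dn$ is continuous by (P2). It defines a weakly almost periodic function on $G/N$, so it factors through $q$. Hence $q(s)\ne q(t)$, proving the claim. By symmetry, the fibre also equals $sN$.

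Given $s\in W(G)$, choose $t$ with $q(sts)=q(s)$. Then
$$s\in stsN=stNs.$$
So $W(G)$ is regular, and its idempotents commute by (P4). ∎

## 7. One-basedness

Let $M$ be separably categorical and $G=\operatorname{Aut}(M)$. A *formula* $\varphi(u,v)$ will mean a definable predicate in at most countably many variables, where each of $u$ and $v$ ranges over a complete type over $\emptyset$. Such types are definable sets, by separable categoricity.

Suppose $\varphi$ is stable, $a$ is a tuple and $A$ is a model. There is a unique $A$-definable predicate $d_{a/A}\varphi(v)$ agreeing with $\varphi(a,v)$ on $A$ [BU]. Its canonical parameter is $\operatorname{Cb}_\varphi(a/A)$. Following the canonical-base form of the definition in [BIT], we say that $M$ is *one-based for stable independence* if always
$$\operatorname{Cb}_\varphi(a/A)\in\operatorname{acl}^{\mathrm{eq}}(a).$$

**Proposition 9.** *$M$ is one-based for stable independence if and only if the idempotents of $W(G)$ commute.*

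*Proof.* We use the dictionary of [BT, §§2, 5]. The monoid $L$ consists of the elementary self-embeddings of $M$. Fix an enumeration $\xi$ of a dense subset of $M$ and identify $x\in L$ with $x\xi$. Then $L$ is the set of realizations of $\operatorname{tp}(\xi)$ in $M$. The stable formulas on $L\times L$ are exactly the functions
$$\varphi_f(x,y)=f([x,y]),\qquad f\in C(W(G)).$$

An imaginary lies in $\operatorname{acl}^{\mathrm{eq}}(a)$ exactly when it lies in $B^{\mathrm{eq}}$ for every separable model $B$ containing $a$. So one-basedness says that $d_{a/A}\varphi$ is definable over each such $B$.

We may take $A$ separable, and place $A$ and $B$ in a separable model identified with $M$. Then $A=xM$ and $B=zM$ for some $x,z\in L$. Every complete type is the image of $\operatorname{tp}(\xi)$ under a definable map, and $a$ is a definable function of $z$. Composing $\varphi$ with these maps preserves stability and the canonical base. Hence one-basedness is equivalent to
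$$d_{z/xM}\varphi_f\text{ is definable over }zM,\quad\text{for all }f,x,z.\tag{7.1}$$

For $h\in C(W(G))$ and $s\in W(G)$, write $(h\cdot s)(r)=h(sr)$. Let $\psi_h(y)=h([1,y])$. This is an $M$-definable predicate on $L$, and it determines $h$. The predicate
$$\psi_{h\cdot e_x}(y)=h([1,x][x,y])=\varphi_{h\cdot[1,x]}(x,y)$$
is definable over $xM$. It agrees with $\psi_h$ on the set $xL$ of realizations in $xM$, because $[1,x][x,xy]=[1,xy]$. By elementarity, it is the only $xM$-definable predicate that does so. In particular, $\psi_h$ is definable over $xM$ if and only if $h\cdot e_x=h$.

Now $\varphi_f(z,\cdot)=\psi_{f\cdot[z,1]}$, and so $d_{z/xM}\varphi_f=\psi_{f\cdot[z,1]e_x}$. Thus (7.1) says that $[z,1]e_xe_z=[z,1]e_x$ for all $x,z$. Equivalently,
$$e_ze_xe_z=e_ze_x.$$
The involution of $W(G)$ fixes $e_x$ and $e_z$, so this identity is equivalent to $e_ze_x=e_xe_z$. By Lemma 1 and (P4), the $e_x$ commute if and only if all idempotents of $W(G)$ commute. ∎

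This proves (1)⇔(2) and completes the proof of Theorem A.

## References

- **[BIT]** I. Ben Yaacov, T. Ibarlucía, T. Tsankov, *Eberlein oligomorphic groups*, Trans. Amer. Math. Soc. 370 (2018), 2181–2209.
- **[BT]** I. Ben Yaacov, T. Tsankov, *Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1312.7757.
- **[BU]** I. Ben Yaacov, A. Usvyatsov, *Continuous first order logic and local stability*, Trans. Amer. Math. Soc. 362 (2010), 5213–5259.
- **[CH]** A. Chevalier, E. Hrushovski, *Piecewise interpretable Hilbert spaces*, arXiv:2110.05142.
- **[E]** R. Ellis, *Locally compact transformation groups*, Duke Math. J. 24 (1957), 119–125.
- **[Gl]** E. Glasner, *The group Aut(μ) is Roelcke precompact*, Canad. Math. Bull. 55 (2012), 297–302.
- **[H]** J. M. Howie, *Fundamentals of Semigroup Theory*, Oxford University Press, 1995.
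- **[I]** T. Ibarlucía, *Automorphism groups of randomized structures*, arXiv:1605.00473.
- **[L1]** J. D. Lawson, *Lattices with no interval homomorphisms*, Pacific J. Math. 32 (1970), 459–465.
- **[L2]** J. D. Lawson, *Joint continuity in semitopological semigroups*, Illinois J. Math. 18 (1974), 275–285.
- **[Ta]** M. Talagrand, *Concentration of measure and isoperimetric inequalities in product spaces*, Publ. Math. IHÉS 81 (1995), 73–205.
- **[Ts]** T. Tsankov, *Unitary representations of oligomorphic groups*, Geom. Funct. Anal. 22 (2012), 528–555.
- **[U]** V. V. Uspenskij, *The Roelcke compactification of unitary groups*, in *Abelian Groups, Module Theory, and Topology*, Dekker, 1998, 411–419.
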